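\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\mathrm{wt}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{proof}{{\bf Proof}: }{\hfill\rule{1ex}{1ex}\medskip}

\title{Hereditary Classes of Intermediate Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class is a set of finite relational structures closed under taking induced substructures. Let $c_n$ count its members on $n$ points up to isomorphism. In every finite signature it is shown that $\log c_n$ is either $O(n^{1/2})$ or $\Omega(n^{2/3})$. Every real exponent in $[2/3,1)$ is realised by a class of forests. The growth exponents that occur between polynomial and exponential growth are thereby determined, and a question of Braunfeld is answered.
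\end{abstract}

\section{Introduction}

A \emph{structure} is a set of points carrying relations from a fixed finite signature. Graphs, uniform hypergraphs and permutations (as pairs of linear orders) are examples. A \emph{hereditary class}, or simply a \emph{class}, is a set $X$ of finite structures closed under isomorphism and induced substructures. We write $c_n(X)$ for the number of isomorphism types in $X$ with $n$ points. For example, disjoint unions of paths are counted by the partition function $p(n)$, so that $\log c_n=\Theta(n^{1/2})$. If each path may carry one pendant leaf then $\log c_n=\Theta(n^{2/3})$.

Our subject is the range between polynomial and exponential growth. Pouzet showed that an \emph{age}, the class of finite substructures of one infinite structure, grows either polynomially or faster than every polynomial (see \cite{Pouzet}). For ages of graphs, and for the numbers of orbits of a permutation group on $n$-sets, Macpherson \cite{Mac} raised the second alternative to $\exp(n^{1/2-\epsilon})$. Balogh, Bollob\'as, Saks and S\'os \cite{BBSS} obtained the bound $p(n)$ for all hereditary classes of graphs. Macpherson also conjectured that a superpolynomial orbit count which is at most $\exp(n^{1-\epsilon})$ must have the form $\exp(n^{1-1/j+o(1)})$ for an integer $j$.

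Braunfeld \cite{Br}, building on work of Simon \cite{Simon}, proved this conjecture, and also the lower bound $p(n)$ for groups. He then asked \cite[Question 1]{Br} whether these two results hold for hereditary classes in a finite relational signature or, failing that, for ages.

We answer this question. Neither statement holds as it stands, even for ages, and the sequence of exponents $1/2,2/3,3/4,\ldots$ must be replaced by exactly
\[
\{1/2\}\cup[2/3,1).
\]
The examples (Theorem \ref{examples}) are easy.\footnote{A sentence in the arXiv version of \cite{Br} credits \cite{BBSS} with the graph analogue of Macpherson's conjecture. We take it to refer to the bound $p(n)$, since Theorem \ref{examples} refutes that analogue.} The principal result is that the gap between $1/2$ and $2/3$ survives in every signature (Theorem \ref{main}). To our knowledge this is new even for graphs. The picture resembles that for Gelfand--Kirillov dimension, where Bergman's gap between $1$ and $2$ is followed by a continuum \cite{KL}.

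The method comes from the study of polynomial permutation classes by Albert, Atkinson and Brignall \cite{AAB}. They use Ramsey's theorem and K\"onig's lemma to find regular obstructions to slow growth. They then contract monotone segments to obtain irreducible permutations, and read off the growth from the sets of points that can be expanded simultaneously. Here segments become chains of tuples (Section \ref{chains}), and the Ramsey argument produces long chains (Section \ref{long}). Our irreducibles are not finite in number, but they essentially have bounded degree (Section \ref{irreducibles}). The exponent $2/3$ appears as soon as many components can each be expanded in two independent ways (Section \ref{enumeration}).

Some notation will be used throughout. All arities are at most $k$, where $k\geq2$, and \emph{bounded} means bounded independently of the member of the class. Tuples have distinct entries and are sometimes treated as sets. Two tuples have the \emph{same type over} a set $Z$, which they avoid, if the map from one to the other, extended by the identity on $Z$, is an isomorphism of substructures. This can be tested on $k$ points at a time. A family of structures \emph{generates} the class of its finite substructures, and an infinite structure \emph{lies in} a class if its finite substructures do.

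An \emph{edge} is the set of entries of a sequence belonging to one of the relations. Two points are \emph{adjacent} if they share an edge. Degree, distance, geodesics and connectedness refer to this graph, computed within the substructure under discussion.

\section{The possible rates of growth}

\begin{theorem}\label{main}
Every hereditary class $X$ in a finite relational signature satisfies exactly one of the following:
\begin{enumerate}
\item $c_n(X)$ is bounded by a polynomial,
\item $\log c_n(X)=\Theta(n^{1/2})$,
\item there is $\delta>0$ with $\log c_n(X)\geq\delta n^{2/3}$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{examples}
For every real $\alpha\in[2/3,1)$ there is a countable forest of maximum degree $3$ whose age $X$ has $\log c_n(X)=\Theta(n^\alpha)$.
\end{theorem}

Both proofs use a routine estimate. Structures are always counted up to isomorphism.

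\begin{lemma}\label{count}
Let $\rho\geq1$.
\begin{enumerate}
\item If a collection of connected structures has $O(s^\rho)$ members of size at most $s$, then it has $\exp(O(n^{\rho/(\rho+1)}))$ disjoint unions of size at most $n$.
\item Suppose that for all large $s$ there are $\Omega(s^\rho)$ connected structures of size at most $s$ such that every disjoint union of copies of them belongs to the class $Y$. Then $\log c_n(Y)=\Omega(n^{\rho/(\rho+1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t>0$ the number in part 1 is at most $e^{tn}\prod_C(1-e^{-t|C|})^{-1}$. The logarithm of the product is
\[
\sum_{j\geq1}\frac1j\sum_Ce^{-jt|C|}=O\Big(\sum_{j\geq1}\frac1j(jt)^{-\rho}\Big)=O(t^{-\rho}).
\]
Take $t=n^{-1/(\rho+1)}$. For part 2, put $s=\lfloor n^{1/(\rho+1)}\rfloor$ and choose $\Omega(s^\rho)$, but at most $s^\rho$, of the given structures, none a single point. Each subset of them, padded to size $n$ with isolated points, gives a different member of $Y$.
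\end{proof}

We prove Theorem \ref{examples} first.

\begin{proof}
Write $\alpha=\rho/(\rho+1)$ and $\rho=2+d\gamma$, where $d\geq0$ is an integer and $0<\gamma\leq1$. Let $T=\{\lceil j^{1/\gamma}\rceil:j\geq1\}$. Consider the trees formed from a path by attaching a leaf at each of $d+1$ vertices, the distances between successive attachments lying in $T$. Our forest has infinitely many copies of each of these trees.

A connected induced subgraph with at most $s$ vertices is specified by two end lengths, at most $d$ elements of $T\cap[1,s]$, and a subset of the leaves. So there are $O(s^\rho)$ of them. There are also $\Omega(s^\rho)$, since a tree with all its leaves and both end lengths at least $2$ determines its parameters up to reversal. Now apply Lemma \ref{count}.
\end{proof}

The bound $p(n)$ fails too. Take the infinite loose $3$-uniform path, in which consecutive edges share one point. Its age has one connected member of each odd size and none of even size. It is therefore counted by partitions into odd parts, a superpolynomial function smaller than $p(n)$.

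The rest of the paper proves Theorem \ref{main}. Call a class \emph{slow} if it does not satisfy alternative 3, and \emph{rich} if it satisfies the hypothesis of Lemma \ref{count}(2) with $\rho=2$. Subclasses of slow classes are slow, and a slow class is not rich.

\section{Chains and their expansions}\label{chains}

Two disjoint tuples are \emph{twins} if they have the same type over the set of all remaining points. A \emph{chain} of \emph{width} $m$ is a sequence of pairwise disjoint $m$-tuples, its \emph{terms}, in which consecutive terms are twins. Chains are related to the monomorphic parts of \cite{PT} and to the cliques of tuples in \cite{BL}.

Moving one term at a time shows that every order-preserving map between subsequences of a chain, extended by the identity outside the chain, is an isomorphism of substructures. We call this \emph{sliding}.

Put $K=k^2+2k$. To \emph{shorten} a chain of length greater than $K$ is to delete all but $K$ terms, retaining the first and last. Any $k$ points can be slid into the shortened structure. So the original is determined by the shortened structure, the retained terms and the original length. In particular, shortening boundedly many chains of bounded width loses at most a polynomial factor in an enumeration.

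\begin{lemma}\label{expand}
Let $S$ consist of a finite set and disjoint infinite chains $\Gamma_1,\ldots,\Gamma_d$. For a vector $v$ of non-negative integers, let $S_v$ be obtained by keeping $v_i$ terms of $\Gamma_i$. Then either the isomorphism type of $S_v$ depends only on its size, or there are $\Omega(s^2)$ types $S_v$ of size at most $s$. In the latter case this remains true if all the $v_i$ must exceed a given constant.
\end{lemma}

\begin{proof}
For a finite structure $T$, the number of subsets of $S_v$ isomorphic to $T$ is the polynomial
\[
P_T(v)=\sum_u a_u\prod_i\binom{v_i}{u_i},
\]
where $a_u$ counts the copies of $T$ in $S_u$ that meet every term. Suppose that $S_v$ and $S_{v'}$ have equal size but are not isomorphic, and take $T=S_v$. Then $P_T(v)=1$ and $P_T(v')=0$.

Let $m_i$ be the width of $\Gamma_i$. The vectors $m_je_i-m_ie_j$ span the directions in which size is constant, so the derivative of $P_T$ in one of these directions is a non-zero polynomial. Fix large values of the coordinates other than $i,j$ so that it remains non-zero. On all but finitely many lines of constant size in the resulting plane, $P_T$ is non-constant and takes each value at most $\deg P_T$ times. Hence the invariant $(|S_v|,P_T(v))$ takes $\Omega(s^2)$ values with $|S_v|\leq s$.
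\end{proof}

A chain is \emph{symmetric} if every permutation of its terms, extended by the identity, is an automorphism. Two disjoint sets are \emph{swappable} if some automorphism of order two exchanges them and fixes all other points. If one of several disjoint sets is swappable with all the others, then transporting an enumeration from it makes them a symmetric chain.

A symmetric chain is \emph{primitive} if its restriction to no proper non-empty set of coordinates is a symmetric chain. If a set of coordinates gives a symmetric chain then so does its complement. Thus every symmetric chain splits into primitive ones.

\begin{lemma}\label{merge}
Let $\Gamma,\Delta$ be primitive symmetric chains of width at most $k$ and length greater than $K$. If they meet, then their terms, as sets, together form one primitive symmetric chain.
\end{lemma}

\begin{proof}
We use the classical commutator argument. Suppose that terms $\gamma$ of $\Gamma$ and $\delta$ of $\Delta$ meet in $u\neq\emptyset$. Choose a term $\gamma'$ avoiding $\delta$, and a term $\delta'$ avoiding $\gamma\cup\gamma'$. The commutator of the transpositions $(\gamma\,\gamma')$ and $(\delta\,\delta')$ cycles $u$ and its copies $u'\subseteq\gamma'$ and $u''\subseteq\delta'$, and fixes everything else.

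Conjugate it by permutations of the terms of $\Gamma$ that avoid $u''$. There are at least $k+2$ such terms, and the conjugates generate all even permutations of the copies of $u$ in them. Any permutation of these copies agrees on any $k$ points with an even one, and so is an automorphism. Conjugating again, the copies of $u$ in all terms of $\Gamma$ form a symmetric chain. Therefore $u=\gamma$, and likewise $u=\delta$.

So terms are equal or disjoint, and $\gamma$ is swappable with all the others. The resulting chain is primitive because $\Gamma$ is.
\end{proof}

\section{Conditions for long chains}\label{long}

A \emph{frame} is a structure on $F\cup(V\times\Q)$, with $F$ and $V$ finite, that is invariant under the order automorphisms of $\Q$. These are almost multichainable structures in the sense of \cite{Pouzet}. The \emph{rows} are the sets $V^i=V\times\{i\}$, and $v^i$ denotes the copy in row $i$ of a tuple $v$ from $V$.

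An \emph{array} is defined in the same way with $V=B\cup(U\times\Q)$, where $B$ and $U$ are finite. In addition it must be invariant under the order automorphisms of this second copy of $\Q$, applied in any one row. The copies of $U$ are its \emph{terms}.

\begin{lemma}\label{extract}
Suppose that for every $N$ some member of $Y$ contains disjoint tuples $f,v_1,\ldots,v_N$, with $|f|$ and $|v_i|$ constant. Then there is a frame in $Y$ in which $F$, followed by any finitely many rows in order, has the same type as some $f$ followed by a subsequence of its $v_i$. The analogous statement produces an array from disjoint tuples $f$, $b_i$, $u_{ij}$ $(1\leq i,j\leq N)$.
\end{lemma}

\begin{proof}
By Ramsey's theorem there are arbitrarily long subsequences in which the type over $f$ of any $k$ points depends only on their coordinates and the relative order of their indices. For arrays, first apply the product Ramsey theorem to the indices $j$ in a fixed number of rows, and then apply Ramsey's theorem to the rows. There are finitely many homogeneous configurations of each size, so K\"onig's lemma gives a coherent sequence of them. This specifies the structure.
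\end{proof}

A \emph{literal} $\phi(x,y,z)$ is an atomic formula or its negation, with the variables that occur divided into three lists, of which $x$ and $y$ are non-empty. Its \emph{weight} is $|x|+|y|$.

A \emph{ladder} consists of disjoint tuples $a_1,\ldots,a_N,b_1,\ldots,b_N,w$ such that $\phi(a_i,b_j,w)$ is true for $i<j$ and false for $i>j$. Let $\wt(Y)$ be the least weight of a literal that has arbitrarily long ladders in members of $Y$, or $\infty$ if there is none.

A \emph{line} of width $m$ is a sequence of disjoint $m$-tuples $a_i$ such that $\phi(a_i,a_j,w)$ is true for $i<j$ and false for $i>j$, for some literal $\phi$ and \emph{parameters} $w$ avoiding the $a_i$. Its odd and even terms form a ladder of weight $2m$.

The \emph{pieces} of a tuple in a frame are its non-empty intersections with the rows.

\begin{lemma}\label{exchange}
In a frame lying in $Y$ the following hold.
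\begin{enumerate}
\item If two consecutive pieces of a tuple have total size less than $\wt(Y)$, then exchanging their rows preserves its type over $F$.
\item Let $\phi$ have weight $\wt(Y)$, let $w\subseteq F$, and let the tuple $x$ avoid $w$ and rows $i,j$. If $\phi(x,b^i,w)$ and $\phi(x,b^j,w)$ differ, then $x$ lies in a single row between $i$ and $j$. The same holds with the first two arguments of $\phi$ interchanged.
\end{enumerate}
If $\wt(Y)=\infty$, every array in $Y$ is invariant under all permutations of its rows and all permutations of the terms in a row.
\end{lemma}

\begin{proof}
An atomic formula changed by the exchange must use points of both pieces. Copies of these points in the intervening rows then form an infinite ladder of weight less than $\wt(Y)$, with the other arguments as parameters. This proves part 1. If the conclusion of part 2 fails, every piece of $x$ between $i$ and $j$ is smaller than $x$, so $b$ can be moved past them all. The last statement follows from part 1, since adjacent transpositions generate the symmetric group.
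\end{proof}

\subsection{Case {\boldmath $\wt(Y)<\infty$}}

Fix a frame, a literal $\phi$ and a tuple $w$ from $F$. For tuples $v,b$ from $V$, say that $v$ is \emph{ordered against} $b$ if $\phi(v^i,b^j,w)$ is true for $i<j$ and false for $i>j$.

\begin{lemma}\label{absorb}
Suppose that the frame lies in a slow class $Y$, that $\phi$ has weight $\wt(Y)$, and that $a$ is ordered against $b$. Then:
\begin{enumerate}
\item $a$ is ordered against some tuple of its own entries;
\item there is a frame $M'$ in $Y$, with rows of size $|a|$ and fixed part containing $F$, and an embedding of $F\cup V^0$ into $M'$ that fixes $F$ and maps $v^0$ onto a row whenever $v$ is ordered against $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=F\cup V^0\cup V^1$. For a word $u$ in the letters $a$ and $V$, form $A(u)$ by adding to $W$ copies of its letters in increasing rows of $(0,1)$. Define two sets of tuples from $A(u)\setminus W$:
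\begin{eqnarray*}
P&=&\{x:\phi(x,b^1,w)\mbox{ and }\neg\phi(x,b^0,w)\},\\
R&=&\{y:y\mbox{ has the same type over $W$ as }b^{1/2}\}.
\end{eqnarray*}
By Lemma \ref{exchange}(2), each tuple in $P$ or $R$ lies within one letter. Moreover $P$ consists of the copies of tuples ordered against $b$.

Let $v^i\in P$, and let $y\in R$ lie in row $j$. If $i<j$ then $\phi(v^i,y,w)$ agrees with $\phi(v^0,y,w)$, hence with $\phi(v^0,b^{1/2},w)$, and so is true. Similarly it is false if $i>j$. Define the \emph{height} of $x\in P$ to be the number of $y\in R$ with $\neg\phi(x,y,w)$. It counts all the $R$-tuples in earlier letters and some of those in the letter of $x$. Let $\mu\geq0$ and $\nu\geq1$ be the numbers of $R$-tuples in the letters $a$ and $V$.

Fix $T>\nu$ and consider the words
\[
a^{n_1}Va^{n_2}V\cdots a^{n_r}Va^{n_{r+1}},\qquad n_1,\ldots,n_r\in\{T,2T\}.
\]
For each large $n$ we may take $r$ proportional to $n$ and give all $2^r$ structures size $n$. To do so, adjust $n_{r+1}$ and add fewer than $|a|$ fixed points from row $2$. Naming these points and those of $W$ costs a polynomial factor. As $Y$ is slow, there are different words $u,u'$ with the same $r$, and an isomorphism $g:A(u)\to A(u')$ fixing $W$. It preserves $P$, $R$ and heights.

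Suppose that $\mu=0$. Then the heights in the letters $V$ do not depend on the word, while the $t$th run of $a$'s contributes a fixed positive multiple of $n_t$ tuples of height $(t-1)\nu$. The multiset of heights would determine the word. So $\mu\geq1$, which proves part 1.

Let $t$ be the first index at which the words differ, say $n_t=T$ and $n'_t=2T$. Let $D$ be the number of $R$-tuples before the $t$th run. Heights in the $t$th letter $V$ of $u$ lie in $[D+\mu T,D+\mu T+\nu]$. In $u'$, heights outside the $t$th run are at most $D$ or at least $D+2\mu T$. Hence $g$ maps each $P$-tuple of that letter $V$ onto a letter of the $t$th run of $u'$. For $M'$ take the copies of $a$ in all rows of the open interval available to this run, with the rest of $A(u')$ as the fixed part.
\end{proof}

Suppose that $Y$ is slow and $\wt(Y)<\infty$. Lemma \ref{extract} turns ladders of least weight into a frame as above. Part 1 gives $|b|\leq|a|$, and by symmetry $|a|=|b|$. Therefore $\wt(Y)=2m$ for some $m$, and members of $Y$ contain arbitrarily long lines of width $m$.

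Let $a,a'$ be terms of such a line in a finite structure $A$, with $a$ the earlier, and put $Z=a\cup a'\cup w$. Note that $|Z|\leq k$. Let $I$ be the set of $m$-tuples $x$ avoiding $Z$ for which $(a,x)$, $(x,a')$ and $(a,a')$ all have the same type over $w$. Call the pair $(a,a')$ \emph{good} in $A$ if the underlying sets of the tuples in $I$ can be listed as $S_1,\ldots,S_t$ so that
\begin{enumerate}
\item[(G1)] they are pairwise disjoint;
\item[(G2)] if $x,y\in I$ enumerate $S_i,S_j$ with $i\neq j$, then $\phi(x,y,w)$ holds exactly when $i<j$;
\item[(G3)] consecutive sets have enumerations that are twins.
\end{enumerate}

\begin{proposition}\label{ordered}
Let a family $\mathcal A$ of finite structures generate a slow class $Y$ with $\wt(Y)=2m<\infty$. Then members of $\mathcal A$ contain good pairs with $t$ arbitrarily large.
\end{proposition}

\begin{proof}
We begin with two observations. First, a pair that is not good in $A$ is not good in some substructure of bounded size containing $Z$. A failure of (G1) or (G2) is shown by at most four tuples of $I$. A failure of (G3) is shown by the two sets, together with at most $k$ points for each bijection between them.

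Second, take a frame in $Y$ with rows of size $m$ and $w\subseteq F$. Suppose that $a=v^i$ and $a'=v^j$ for the same enumeration $v$ of a row. We claim that the pair is good in every finite substructure containing $Z$. Reversing $\Q$ if necessary, let $i<j$. By Lemma \ref{exchange}(2), the sets underlying $I$ are the complete rows between $i$ and $j$, which gives (G1). If $x=\sigma^l$ and $y=\tau^{l'}$ belong to $I$, with $l<l'$, then
\[
(x,y),\quad(x,\tau^j),\quad(a,\tau^j),\quad(a,y),\quad(a,a')
\]
have the same type over $w$, alternately by invariance and by the definition of $I$. This gives (G2). A complete row can be moved past incomplete ones by Lemma \ref{exchange}(1), which gives (G3).

Now suppose that $t<N$ for all good pairs in members of $\mathcal A$. Take arbitrarily long lines with a fixed literal. By Ramsey's theorem we may assume that all increasing pairs of terms have the same type over $w$. Keep only every $(N+1)$th term, so that no pair of remaining terms is good.

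Divide these terms into consecutive groups of $m!+1$. To each group add $w$ and bounded witnesses that its pairs are not good. Apply the sunflower lemma to the resulting sets, and discard the groups whose terms meet the kernel. Lemma \ref{extract} now gives a frame in which $V$ contains tuples $a_0,\ldots,a_{m!}$, all ordered against $a_0$. Each pair of their copies in row $0$ fails to be good in some substructure of $F\cup V^0$.

Lemma \ref{absorb}(2) maps all these copies onto rows of $M'$. Two of them enumerate their rows in the same way, contrary to the second observation.
\end{proof}

\subsection{Case {\boldmath $\wt(Y)=\infty$}}

Say that $Y$ has \emph{many $m$-types} if, for every $N$, there are $A\in Y$ and $D\subseteq A$ with $N$ different types over $D$, each realised by $N$ pairwise disjoint $m$-tuples. Say that $Y$ has \emph{few types} if this happens for no $m\leq k$.

A formula is \emph{mutually algebraic} in a structure if every point occurs in boundedly many of its solutions. We need the following result of Laskowski and Terry. It is the implication from uniformly bounded arrays to mutual algebraicity in \cite{LT}, combined with Theorem 2.1 of that paper.

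\begin{theorem}[\cite{LT}]\label{LT}
Let $M$ lie in a class with few types. Then every atomic formula is equivalent in $M$ to a Boolean combination of quantifier-free mutually algebraic formulas with parameters from $M$.
\end{theorem}

Only finitely many formulas $\theta$ are needed, each with at most $k$ variables. Let $W$ be any finite set containing their parameters. The \emph{derived structure} $H$ on $M\setminus W$ has one relation for each $\theta$ and each way of substituting points of $W$ for some of its variables. It has bounded degree. Tuples have the same type in $H$ if and only if they have the same type over $W$ in $M$. This last property holds in any structure where the same Boolean identities are true, whether or not the degree is bounded there.

\begin{proposition}\label{symmetric}
Let a family $\mathcal A$ of finite structures generate a slow class $Y$ with $\wt(Y)=\infty$. Then either $Y$ has few types, or members of $\mathcal A$ contain arbitrarily long symmetric chains of width at most $k$.
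\end{proposition}

\begin{proof}
Suppose that neither holds, and let $m\leq k$ be least such that $Y$ has many $m$-types.

We first construct an array, starting with a standard selection argument. Given many types over $D$, take an atomic formula or its negation $\psi_1$, with parameters, that holds in some but at most half of them. Choose a type $p_1$ containing $\psi_1$, and continue with the types that do not contain it. This gives $\psi_i\in p_i$ with $\psi_i\notin p_j$ for $j>i$.

By the pigeonhole principle and the sunflower lemma we may assume that $\psi_i=\phi(x',b_i,w)$. Here $x'$ is a fixed sublist of the variables, and the $b_i$ are disjoint and non-empty. By Ramsey's theorem we may assume that $\psi_i\in p_j$ for all $j<i$ or for none, and the first possibility would give long ladders. Minimality of $m$ now shows that $x'$ is the whole list. Thus members of $\mathcal A$ contain arbitrarily large systems of disjoint $m$-tuples $a_{ij}$ such that
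\[
\phi(a_{ij},b_l,w)\quad\mbox{if and only if}\quad i=l.
\]

Long symmetric chains are excluded, so by Ramsey's theorem we may assume that no two $a_{ij}$ with the same $i$ are swappable. Failure to be swappable has a witness of bounded size. For each $i$, divide the $a_{ij}$ into groups of $k+1$. To each group add $b_i$, $w$ and witnesses for all its pairs. Apply the sunflower lemma for each $i$, discarding groups whose tuples meet the kernel. Apply it again to the kernels, discarding those $i$ for which $b_i$ meets the common kernel. Starting with sufficiently many groups for each $i$, we can select their petals to be pairwise disjoint and to avoid all the kernels.

Lemma \ref{extract} gives an array $M$ in $Y$ with $w\subseteq F$, $b\subseteq B$ and $a_0,\ldots,a_k\subseteq U$. Within a term, no two of the $a_p$ are swappable, even in the substructure formed by $F$ and their row. Also $\phi(a_p,b,w)$ holds exactly for copies in the same row. The array is invariant under permutations of rows and of terms by Lemma \ref{exchange}.

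Next we pass to a derived structure. Let $M^\circ$ keep $K$ terms in each row. A type over a finite set with many disjoint realisations in $M^\circ$ has $k+1$ realisations that use disjoint sets of rows and lie in one orbit under row permutations. Any $k$ parameters avoid the rows of one of them, so the orbit determines the type. There are finitely many orbits, and hence Theorem \ref{LT} applies to $M^\circ$.

Enlarge $W$ to consist of $F$ and whole rows of $M^\circ$, and delete the other points of those rows from $M$. The Boolean identities hold in $M$ by sliding. So we have a derived structure $H$ on the remaining rows, with the same invariance as $M$. Its age is slow, since naming $W$ costs a polynomial factor. No edge of $H$ meets two rows, as this would give infinite degree in $M^\circ$. Furthermore,
\begin{quote}
$(*)$ an edge that meets a term, but is not contained in it, has at least $m$ points in that term.
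\end{quote}
Otherwise the copies of its part in that term would give many types of length less than $m$.

The behaviour of $\phi$ shows that, within a row, each $a_p\cup b$ contains an edge meeting both $a_p$ and $b$. By $(*)$ this edge contains $a_p$. Two of these $k+1$ edges share a point of $b$; call them $e\supseteq a$ and $e'\supseteq a'$. By invariance the component containing them has the form $B_0\cup(U_0\times\Q)$, with $a,a'\subseteq U_0$.

Let $S_{x,y}$ consist of $B_0$, $x$ copies of $U_0$, and $y$ further copies of $a$. It is connected for all large $x$, and $H$ has infinitely many rows. Since the age of $H$ is not rich, Lemma \ref{expand} shows that the type of $S_{x,y}$ depends only on its size. So for every $T$ there is an isomorphism
\[
g:S_{mT,0}\longrightarrow S_{0,T|U_0|}.
\]
For large $T$, choose a copy of $U_0$ whose image avoids $B_0$ and all terms meeting $g(B_0)$. Take $a,a',e,e'$ for this copy. Applying $(*)$ to $g(e)$ and $g(e')$ shows that $g(a)$ and $g(a')$ each lie in one term. They are therefore two of the copies of $a$ in the target, and these are swappable.

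Hence $a,a'$ are swappable in $S_{mT,0}$. Any $k$ points of the component can be moved into $S_{mT,0}$ by permuting the other terms. So $a,a'$ are swappable in the component, and therefore in $H$ and in $M$. This is a contradiction.
\end{proof}

\section{Irreducibles}\label{irreducibles}

Call a chain \emph{lean} if no proper non-empty set of its coordinates forms a line with parameters outside the chain. Symmetric chains are lean.

Let $A$ be a finite structure, and consider its chains of width at most $k$ and length greater than $K$. By Lemma \ref{merge} the maximal primitive symmetric ones, each taken with one enumeration, are pairwise disjoint. Extend them to a family of disjoint lean chains, with the same restrictions on width and length, so that shortening the whole family leaves as few points as possible. We call these the \emph{chosen} chains. The shortened structure $A^\circ$ is the \emph{irreducible} of $A$, and $\Gamma^\circ$ denotes what remains of a chosen chain $\Gamma$.

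\begin{lemma}\label{few}
If $X$ is slow, then the class $Y$ generated by the irreducibles of its members has few types.
\end{lemma}

\begin{proof}
The class $Y$ is contained in $X$, so it is slow.

{\bf Case 1.} Suppose that $\wt(Y)=2m<\infty$. By Proposition \ref{ordered}, some $A^\circ$ has a good pair whose list $S_1,\ldots,S_t$ is as long as we wish.

Let $\Gamma^\circ$ avoid $Z$ and meet some $x\in I$. There are consecutive terms $\gamma,\gamma'$ of $\Gamma^\circ$ such that $x$ meets $\gamma$ but not $\gamma'$. Sliding $x\cap\gamma$ into $\gamma'$ gives another tuple of $I$, with a different underlying set. By (G1), $x\subseteq\gamma$. All copies of $x$ in $\Gamma^\circ$ belong to $I$, so by (G2) and sliding the copies of $x$ in $\Gamma$ form a line with parameters $w$. Thus $\Gamma$ is not symmetric, and leanness gives $x=\gamma$ as sets. Consecutive terms of $\Gamma^\circ$ are twins, so by (G2) no $S_i$ lies between them. Hence $\Gamma^\circ$ is an interval of the list.

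The chains $\Gamma^\circ$ that meet $Z$ contain boundedly many points. So the list has a long interval $\Delta$ such that every $\Gamma^\circ$ is either an interval of $\Delta$ or disjoint from it. Restore the deleted terms of the former chains, obtaining a sequence $\Delta^+$ of disjoint sets in $A$.

Consecutive sets of $\Delta^+$ have enumerations that are twins in $A$. This is clear within a chosen chain. Otherwise the sets are twins in $A^\circ$, and each is outside the chosen chains or is an end term of one. Any $k$ other points can then be slid into $A^\circ$ while the two sets stay fixed. Transporting an enumeration along $\Delta^+$ therefore makes it a chain.

This chain is lean. If a proper set of its coordinates formed a line, we could slide the parameters into $A^\circ$ and restrict to $\Delta$. That would give a long line of width less than $m$ in a member of $Y$. Now choose $\Delta^+$ in place of the chosen chains it contains, none of which is symmetric. Shortening leaves $K$ terms in place of $\Delta$, contrary to the minimality of $A^\circ$. So this case does not occur.

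{\bf Case 2.} Suppose that $\wt(Y)=\infty$ and that $Y$ does not have few types. By Proposition \ref{symmetric}, some $A^\circ$ has a long symmetric chain $\Delta$ of width at most $k$. The sets $\Gamma^\circ$ are disjoint and bounded, so we may thin $\Delta$, keeping more than $K$ terms, until each $\Gamma^\circ$ meets at most one of its terms.

Each $\Gamma^\circ$ then has $k$ consecutive terms avoiding $\Delta$. Re-embed $A^\circ$ in $A$ by sliding, so that these terms and the deleted terms form an interval of $\Gamma$. Any $k$ points can be slid into $A^\circ$ within these intervals, so $\Delta$ is symmetric in $A$. A primitive part of $\Delta$ lies in a chosen chain. But each chosen chain meets at most one term of $\Delta$, a contradiction.
\end{proof}

Call a family $\mathcal H$ of finite structures \emph{sparse} if each member is equipped with disjoint chains of width at most $k$ whose shortening, the \emph{core}, has bounded degree.

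\begin{proposition}\label{reduce}
If $X$ is slow, there are a constant $q$ and a sparse family $\mathcal H$, in a finite signature of arity at most $k$, with the following properties.
\begin{enumerate}
\item $c_n(X)\leq n^{O(1)}(1+h_n)$, where $h_n$ counts the members of $\mathcal H$ of size at most $n$.
\item The class $X'$ generated by $\mathcal H$ has $c_n(X')\leq n^{O(1)}c_{n+q}(X)$. In particular it is slow.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem \ref{LT} applies to every structure lying in the class $Y$ of Lemma \ref{few}. A given scheme of formulas, Boolean identities and degree bound works for some parameters exactly when a certain first-order sentence holds. By compactness, finitely many schemes suffice for all members of $Y$.

Enlarge the parameter sets $W\subseteq A^\circ$ to a common size $q$. Irreducibles with fewer than $q$ points account for only polynomially many $A$, and we ignore them. In $A$, shorten the at most $q$ chosen chains that meet $W$. The Boolean identities hold in the result, by sliding along the other chosen chains. Let $H$ be its derived structure, equipped with those other chains. Its core is the derived structure of $A^\circ$ and has bounded degree.

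We recover $A$ from $H$, the scheme, the type of $W$, and the data for boundedly many shortened chains. This gives part 1. A substructure of $H$ is determined by the scheme and a member of $X$ with $q$ named points, which gives part 2.
\end{proof}

\section{Enumeration of sparse families}\label{enumeration}

\subsection{Structures of bounded degree}

We shall reduce to words and use the following form of the Morse--Hedlund theorem \cite{BB}. If a language over a finite alphabet is closed under taking factors, and has at most $j$ words of length $j$ for some $j\geq1$, then it has boundedly many words of each length.

An \emph{$h$-tripod} is a geodesic $p_{-h},\ldots,p_h$ together with a path of length $h$ from $p_0$ to a point at distance $h$ from the geodesic. A cycle is \emph{isometric} if distances along it are the true distances.

\begin{lemma}\label{spine}
A finite connected graph with no $h$-tripod has a geodesic or an isometric cycle that is within distance $40h$ of every point.
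\end{lemma}

\begin{proof}
Suppose that a point has a nearest point on a geodesic at least $h$ from both ends. Then it is at distance less than $h$ from the geodesic, as otherwise we find an $h$-tripod. In the same way, an isometric cycle of length at least $4h$ is within $h$ of every point. So assume that there is no such cycle.

Let $P=p_0,\ldots,p_D$ be a geodesic realising the diameter. We may assume that $D>40h$. Put $t=20h$. Let $C$ be the set of graph edges $yy'$ with
\[
d(p_0,y)=t,\qquad d(p_0,y')=t+1,\qquad d(y,p_t)\leq2h.
\]
If $d(p_0,y)=t$ and $d(y,p_t)\leq6h$, then the first paragraph gives $d(y,P)<h$, and so $d(y,p_t)\leq2h$. Consequently a cycle of length less than $4h$ that uses $C$ has all its edges between levels $t$ and $t+1$ in $C$. There are evenly many of these.

A shortest cycle using $C$ an odd number of times would be isometric, because a short cut splits it into two shorter closed walks, one of them odd. So there is no such cycle. Hence $C$ is the set of edges between the two sides of a partition of the points, with $p_0,\ldots,p_t$ on one side and $p_D$ on the other.

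Let $y$ have a nearest point $p_j$ on $P$ with $j<h$. A geodesic from $y$ to $p_j$ cannot use $C$, since $p_t$ would then be nearer. So every path from $y$ to $p_D$ uses $C$, and
\[
D\geq d(y,p_D)\geq d(y,p_t)+(D-t)-4h.
\]
Thus $d(y,P)\leq24h$. The other end of $P$ is treated symmetrically.
\end{proof}

\begin{proposition}\label{bounded}
Let a family of finite structures of bounded degree generate a slow class. Then boundedly many points can be deleted from each member so that, over the whole family, the remaining components have $O(s)$ types of size at most $s$.
\end{proposition}

\begin{proof}
We first remove tripods. Given an $h$-tripod, choose an edge for each step of its three arms. The configuration is still a tripod in the substructure induced on these edges, which we call a \emph{tripod structure}. It has at most $3hk$ points.

Truncate its arms at three lengths in $[5,h]$. For $i\geq5$, the points at distance $i$ from $p_0$ fall into one cluster for each arm of length at least $i$. Clusters have diameter at most $2$ and are at distance at least $3$ from one another. So the truncated structure, rooted at $p_0$, determines the multiset of lengths. This gives $\Omega(h^3)$ rooted types, and hence $\Omega(h^2)$ connected types.

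When the degree is bounded, many disjoint sets of a given size include many that are pairwise non-adjacent and isomorphic. Also a tripod contains tripods of all smaller sizes. Thus if, for every $h$, some member had $h$ disjoint $h$-tripod structures, the class would be rich. Fix an $h$ for which this fails, and delete a maximal disjoint collection of $h$-tripod structures from each member. No substructure of what remains has an $h$-tripod.

Now take a large connected substructure $G$ of what remains. Map each point to a nearest point on the path or cycle of Lemma \ref{spine}. Cut that path or cycle into arcs of between $80h+1$ and $160h+2$ points, and take preimages. For constants $\lambda$ and $d\geq2$ we obtain a \emph{layout}. By this we mean a partition of $G$ into non-empty tuples $L_1,\ldots,L_r$ of length at most $\lambda$ such that
\begin{enumerate}
\item[(L1)] every edge lies in some $L_i\cup L_{i+1}$, where $L_{r+1}=L_1$;
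\item[(L2)] any two points of $L_i\cup L_{i+1}$ are at distance at most $d$.
\end{enumerate}
The types of the pairs $(L_i,L_{i+1})$ form a word over a finite alphabet, and this word determines $G$. As in the proof of Bergman's theorem \cite{KL}, we choose for each $G$ a layout whose word is least, ordering words by length and then lexicographically.

An \emph{inner factor} is the part of a chosen word that describes $L_i,\ldots,L_j$, where $d+2\leq i<j\leq r-d-1$. These layers lie in one component $C$ of the structure induced on $L_{i-d}\cup\cdots\cup L_{j+d}$, and they satisfy (L2) within $C$. Mark in $C$ the tuples $L_i,L_j$, the set of points in earlier layers, and the set of points in later layers.

The marked type of $C$ determines the factor. Indeed, if two different factors had the same marked type, we could transport the layers of the smaller factor into the layout containing the larger. Conditions (L1) and (L2) would be preserved and the word would decrease.

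Moreover each $C$ has boundedly many markings. All marked points are within $d\lambda$ of $L_i\cup L_j$. Take a pair of points realising the diameter of $C$. Move each by at most $d\lambda$ to obtain $y\in L_e$ and $z\in L_f$ with $i\leq e\leq f\leq j$. A path in $C$ from $x\in L_i$ to $z$ passes through $L_e$, so
\[
\mathrm{dist}(x,z)\geq(e-i)+\mathrm{dist}(y,z)-d.
\]
Thus $e-i\leq d+2d\lambda$, and similarly for $j-f$. So every marked point is within bounded distance of the chosen pair. Let $\kappa$ be the resulting bound on the number of markings.

Fix $\delta<1/(8\kappa\lambda^2)$. The class is not rich. So there are arbitrarily large $s$, each with a number $N$, such that in every member fewer than $\delta s^2$ connected types of size at most $s$ have $N$ disjoint copies. Fix one large such $s$. In each member, delete a maximal disjoint collection of copies of each of the other types. This deletes boundedly many points. Group the members according to the set of types of size at most $s$ that survive; there are finitely many groups.

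Within a group, the inner factors of the components form a language closed under factors. With $\ell=\lfloor s/\lambda\rfloor-2d-1$, it has at most $\kappa\delta s^2<\ell^2/2$ non-empty words of length at most $\ell$. So it has at most $j$ words of some length $j\geq1$, and hence boundedly many of every length. A chosen word is an inner factor with a bounded prefix and suffix, and its length is at most the size of its component. The result follows.
\end{proof}

\subsection{Restoring the chains}

We are ready to prove Theorem \ref{main}.

\begin{proof}
Let $X$ be slow, and take $\mathcal H$ and $X'$ from Proposition \ref{reduce}. We must show that alternative 1 or 2 holds.

{\bf Step 1.} We arrange that the retained terms of each chain lie in a connected subset of the core of bounded size.

Let the core retain the first $k$ and last $k$ terms of a chain $\Gamma$, and call all its other terms \emph{inner}. Consider the components formed by $\Gamma^\circ$ and the edges of the core that meet it. They have bounded size. Suppose that a point of an inner term lies in a component $C$ not contained in that term. Then it is joined, within the term, to an edge that leaves the term. We can slide this edge so that the relevant part reaches any other retained inner term, moving one part at a time. Successive edges in this process overlap. So $C$ meets all retained inner terms in the same set $U_C$ of coordinates.

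Any edge can be slid into the core with inner terms going to inner terms. Hence an edge meeting the coordinates $U_C$ of an inner term meets inner terms only in those coordinates. It follows that the inner terms, restricted to $U_C$, form a chain. Replace $\Gamma$ by these chains. The remaining points of its inner terms form components of size at most $k$, and we add them to the core. The degree of the core is still bounded, and each chain now has $k^2$ retained terms. The components of a member now correspond to those of its core.

{\bf Step 2.} We claim that, for some $t$, each member has fewer than $t$ chains of length at least $t$ in core components of size at least $t$.

Suppose not, and consider one long chain $\Gamma$ in a large core component. Let $T_0$ be a bounded connected subset of the core containing its retained terms, and put $r=|T_0|$. There is a long path in the core whose $i$th point is at distance $i$ from $T_0$. Let $T_{x,y}$ consist of $T_0$ and an edge for each of the first $x$ steps of this path, with $\Gamma$ restored to $y$ terms. It is connected, and its size increases strictly with $x$.

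Let $N(x,y)$ count its connected subsets of size $r$. Any $k^2$ terms, together with $T_0\setminus\Gamma$, form such a subset. So $N(x,y+1)-N(x,y)\geq y$. For $x>r+1$, the subsets gained by increasing $x$ by one avoid $\Gamma$ and lie in the core. So $N(x+1,y)-N(x,y)\leq c$ for a constant $c$.

Now suppose that $T_{x,y}$ and $T_{x',y'}$ have the same size, with $x,x'>r+1$ and $y'>y>ck$. Then $0<x-x'\leq k(y'-y)$, and
\[
N(x',y')-N(x,y)\geq(y-ck)(y'-y)>0.
\]
Thus there are $\Omega(s^2)$ types $T_{x,y}$ of size at most $s$, provided that the chain and the path are long enough. By assumption we can find arbitrarily many such configurations in one member. We may take them far apart in the core and isomorphic. Then $X'$ is rich, which proves the claim.

Split each member as $H_1\cup H_2$, where $H_1$ contains the components whose cores have size at least $t$. Shortening boundedly many chains gives $H_1$ bounded degree, and Proposition \ref{bounded} applies. These shortenings, and the deletion of boundedly many points of bounded degree, lose only a polynomial factor.

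{\bf Step 3.} Each component of $H_2$ has the form $S_v$. Here $S$ is one of finitely many cores with marked chains, and $v$ is the vector of chain lengths. Call $v$ \emph{recurrent} for $S$ if members of $\mathcal H$ contain arbitrarily many components $S_{v'}$ with $v'\geq v$ coordinatewise.

The recurrent vectors are closed downwards. By Dickson's lemma their complement has finitely many minimal elements. So each member has boundedly many components with non-recurrent vectors, and these contribute a polynomial factor.

The recurrent vectors form a finite union of sets in which some coordinates are fixed and the others range freely. The free coordinates play the part of the expansible sets of \cite{AAB}. Apply Lemma \ref{expand} to the free chains of one such set. Any finitely many of its vectors lie below a single recurrent vector, so the second alternative of that lemma would make $X'$ rich. Hence the recurrent components have $O(s)$ types of size at most $s$.

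Up to a polynomial factor, the members of $\mathcal H$ are therefore specified by disjoint unions from a collection with $O(s)$ types of size at most $s$. Lemma \ref{count}(1) and Proposition \ref{reduce}(1) give
\[
c_n(X)\leq\exp(O(n^{1/2})).
\]

{\bf Step 4.} It remains to separate alternatives 1 and 2. A connected structure can be built one edge at a time, so the sizes of its connected substructures have gaps of less than $k$. Suppose that there are arbitrarily large connected structures for which $X'$ contains every disjoint union of copies. Then Lemma \ref{count}(2), with $\rho=1$, and Proposition \ref{reduce}(2) give $\log c_n(X)=\Omega(n^{1/2})$. This is alternative 2.

Otherwise there are $s$ and $N$ such that $X'$ contains no disjoint union of $N$ connected structures of size at least $s$. Then $H_2$ has fewer than $N$ components of size at least $s$, and these contribute a polynomial factor. In the shortened $H_1$, a maximal disjoint collection of connected sets with sizes in $[s,s+k]$ is bounded, and we delete it. All remaining components have size less than $s$. They have polynomially many disjoint unions, so alternative 1 holds.
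\end{proof}

\section{Discussion and open problems}

For classes that are not of polynomial growth, the values below $1$ taken by $\lim\log\log c_n/\log n$ are exactly $1/2$ and the numbers in $[2/3,1)$. Thus only the first of the gaps between Macpherson's exponents extends from groups to hereditary classes.

A bound on the arity is essential. Allow one symmetric relation of each arity in a set $T$ of integers greater than $1$, and take all structures whose edges are pairwise disjoint. If $T$ has $\Theta(s^\rho)$ elements up to $s$, where $0<\rho<1$, the estimates of Lemma \ref{count} give an exponent strictly between $0$ and $1/2$.

Our use of compactness gives no explicit constants, and we have not determined the least value of $\liminf n^{-2/3}\log c_n$ in alternative 3, even for graphs. Nor do we know whether the alternative satisfied by a class can be computed from a finite list of forbidden substructures.

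\end{document}
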